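\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Two balls and the third Robin eigenvalue]{Two balls never maximize the third Robin eigenvalue with negative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bucur and Henrot, two equal balls maximize the third Neumann eigenvalue among sets of given volume in $\R^d$. We prove that this fails for the Robin condition $\partial_\nu u=\beta u$, for every $\beta>0$ and every $d\ge2$. We also find the exact order of the failure: as $\beta\to0$, the supremum exceeds the value for two balls by a quantity comparable to $\beta^{(d+2)/3}$. The lower bound comes from joining the balls along a small flat disk. The upper bound holds for all bounded Lipschitz sets and is proved with folded test maps that depend on the set.
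\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Robin eigenvalue problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary, not necessarily connected, and let $\beta>0$. The \emph{Robin problem} with negative parameter $-\beta$ is
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u=\beta u\ \text{ on }\partial\Omega,
\]
where $\nu$ is the outer normal. Its eigenvalues
$\lambda_0(\Omega,\beta)\le\lambda_1(\Omega,\beta)\le\cdots$ are the min--max values of the quotient
\[
\frac{\int_\Omega|\nabla u|^2-\beta\int_{\partial\Omega}u^2}{\int_\Omega u^2}.
\]
Thus the third eigenvalue is $\lambda_2$. Each component of $\Omega$ carries a negative eigenvalue. For $\beta=0$ we recover the Neumann problem, and zero is a Robin eigenvalue exactly when $\beta$ is a Steklov eigenvalue.

Let $B$ be the unit ball, $\omega_d$ its volume, and $\mu=\mu(\beta)=\lambda_1(B,\beta)$. This eigenvalue has multiplicity $d$, and $\mu\ge0$ if and only if $\beta\le1$; see \cite{FL}. In polar coordinates $x=r\theta$ its eigenfunctions are $u_i=g(r)\theta_i$, where $g>0$ on $(0,1]$ and
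\begin{equation}\label{ode}
g''+\frac{d-1}{r}g'+\Bigl(\mu-\frac{d-1}{r^2}\Bigr)g=0,\qquad g(1)=1,\quad g'(1)=\beta .
\end{equation}

\subsection{Upper bounds on low eigenvalues}
Among sets of given volume, the ball maximizes the second Neumann eigenvalue \cite{Sz,We}. Freitas and Laugesen \cite{FL} showed that this survives for negative Robin parameters. In particular,
\begin{equation}\label{FL}
\lambda_1(\Omega,\beta)\le\mu(\beta)\quad\text{if }|\Omega|=\omega_d,\ \ 0\le\beta\le1 .
\end{equation}
The third Neumann eigenvalue is maximized by two equal balls. This was proved for simply connected planar domains in \cite{GNP} and in general by Bucur and Henrot \cite{BH}. Set
\[
\Lambda(\beta)=\sup\{\lambda_2(\Omega,\beta):\ |\Omega|=2\omega_d\};
\]
other volumes reduce to this one by scaling. Two disjoint unit balls give $\Lambda(\beta)\ge\mu(\beta)$, and the Bucur--Henrot theorem says that $\Lambda(0)=\mu(0)$.

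\begin{question}\label{quest}
Does $\Lambda(\beta)=\mu(\beta)$ hold for some $\beta>0$? If not, how large is the difference?
\end{question}

The maximization of the third Robin eigenvalue is discussed in \cite{GL,FL2}. Planar computations \cite{AFK} point to connected optimizers. As far as we know, it has not been proved in any dimension that two balls cease to be optimal as soon as $\beta>0$.

\subsection{Main results}
\begin{theorem}\label{thmA}
For every $d\ge2$ and every $\beta>0$ there is a connected bounded Lipschitz domain $\Omega\subset\R^d$ with $|\Omega|=2\omega_d$ and $\lambda_2(\Omega,\beta)>\mu(\beta)$.
\end{theorem}

\begin{corollary}\label{cor}
If $0<\beta\le1$, every disconnected Lipschitz set of volume $2\omega_d$ satisfies $\lambda_2\le\mu(\beta)<\Lambda(\beta)$. Hence every set for which $\lambda_2$ is sufficiently close to $\Lambda(\beta)$ is connected.
\end{corollary}

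Write $\mu_0=\mu(0)$ and put
\[
a_d=\left(\frac{2\,\Gamma(\frac d2+1)^2}{\Gamma(\frac{d+1}2)^2}\right)^{1/3},\qquad
c_d=\frac{6\,\omega_{d-1}\,a_d^{\,d-1}\,\mu_0}{d(d+2)\,\omega_d\,(\mu_0-d+1)} .
\]
For instance, $c_2\approx0.92$.

\begin{theorem}\label{thmB}
There is a constant $C_d$ such that, as $\beta\to0+$,
\begin{equation}\label{main}
(c_d-o(1))\,\beta^{\frac{d+2}3}\le\Lambda(\beta)-\mu(\beta)\le C_d\,\beta^{\frac{d+2}3}.
\end{equation}
Moreover, for small $\beta$, every $\Omega$ with $|\Omega|=2\omega_d$ and $\lambda_2(\Omega,\beta)\ge\mu(\beta)$ differs from a union of two unit balls by a set of volume at most $C_d\,\beta^{(d+2)/6}$.
\end{theorem}

\begin{remark}
These theorems answer the first part of Question \ref{quest} completely, and the second part up to a constant factor for small $\beta$. We do not identify the maximizers, and we do not prove that $c_d$ is the exact asymptotic constant.
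\end{remark}

\begin{remark}
For $\beta=1$, Theorem \ref{thmA} says that in no dimension do two equal balls maximize the third Steklov eigenvalue at fixed volume. The ball does maximize the second one \cite{Br}.
\end{remark}

\subsection{Discussion}
The following results are closest to ours.
\begin{itemize}
\item[--] For simply connected planar domains, two disks \emph{are} optimal in the limit if the problem is normalized by the perimeter. See \cite{GP} for the Steklov problem, \cite{GL} for a range of negative Robin parameters divided by the perimeter, and \cite{WW} for curved surfaces. By Theorem \ref{thmA}, the scaling of the parameter in \cite{GL} cannot be dropped.
\item[--] Ji \cite{Ji} showed that three balls do not maximize the fourth Neumann eigenvalue, by joining three elongated balls in a triangle. We also use a deformation to share a gain among several modes. Our gain comes from the boundary term and needs only one junction.
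\item[--] A flat junction of radius $w$ removes boundary, which gains a term of order $\beta w^{d-1}$. Flattening the balls costs a term of order $w^{d+2}$. The balance $w\sim\beta^{1/3}$ and the profile in subsection \ref{profiles} are those of the Johnson--Kendall--Roberts theory of adhesive contact \cite{JKR}.
\end{itemize}

The upper bound uses Weinberger's test map \cite{We}, the folding method \cite{Na,GNP,BH,KS}, and the comparison of the boundary term with a volume integral from \cite{FL}. These tools do not detect the cost $w^{d+2}$. To capture it, we add to the test map a tangential corrector, which is chosen before the topological argument is applied.

\subsection{Plan of the paper}
Section \ref{sec2} contains the proofs of Theorem \ref{thmA}, Corollary \ref{cor} and the lower bound in \eqref{main}. In Section \ref{sec3} we construct the test maps. In Section \ref{sec4} we estimate their energy and complete the proof of Theorem \ref{thmB}. Throughout, $n=d-1$.

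\section{Joining two balls along a disk}\label{sec2}

\subsection{Contact profiles}\label{profiles}
A \emph{profile of radius $a$} is a radial, piecewise smooth, compactly supported Lipschitz function $h$ on $\R^n$ such that
\[
h(0)+\tfrac12|y|^2-h(y)
\]
vanishes for $|y|\le a$ and is at least a positive multiple of $|y|-a$ for $|y|\ge a$. Put $[h]^2=\|(-\Delta)^{1/4}h\|_{L^2}^2$.

\begin{lemma}\label{jkr}
The supremum of $\omega_na^n-[h]^2$ over all profiles is at least $3\omega_na_d^n/(n+3)$.
\end{lemma}

\begin{proof}
Let $a=a_d$, $\psi=-\frac13(a^2-|y|^2)_+^{3/2}$ and $F=\nabla\psi=y\,(a^2-|y|^2)_+^{1/2}$. By \cite{Dy},
\[
(-\Delta)^{1/2}F=\gamma y\ \text{ for }|y|<a,\qquad \gamma=\frac{\sqrt\pi\,\Gamma(\frac{n+3}2)}{\Gamma(\frac n2+1)} .
\]
The continuous function $h_*=\gamma^{-1}(-\Delta)^{1/2}\psi\in H^{1/2}$ therefore equals $h_*(0)+\frac12|y|^2$ for $|y|\le a$. For $|y|>a$ it is a positive multiple of $\int|\psi(z)|\,|y-z|^{-n-1}dz$, so it is positive and radially decreasing there. Since $a^3=2\gamma^2/\pi$,
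\[
[h_*]^2=\frac1\gamma\int F\cdot y\,dy=\frac{\pi n\,\omega_na^{n+3}}{2(n+3)\gamma^2}=\frac{n}{n+3}\,\omega_na^n .
\]
Convolve $h_*$ with a radial mollifier of radius $\delta$, cut it off far from the origin, and subtract $\delta$ times a radial tent function supported in $a-\delta\le|y|\le a+1$. This gives profiles of radius $a-\delta$ that converge to $h_*$ in $H^{1/2}$.
\end{proof}

\subsection{The domains}
Fix a profile $h$ of radius $a$. For small $w>0$, parametrize the northern hemisphere $\{\theta=(\theta',\theta_d)\in S^n:\theta_d>0\}$ by the vector $y\in\R^n$ that has the direction of $\theta'$ and satisfies
\[
\frac{1+w^2h(0)}{\theta_d}=1+w^2\bigl(h(0)+\tfrac12|y|^2\bigr).
\]
For bounded $y$ we have $\theta'=wy+O(w^3)$, also after differentiation in $y$. Fix smooth functions $Y_1,Y_2$ of $\theta_d$, supported in the southern hemisphere, such that the vectors $(\int Y_j,\int\theta_d^2\,Y_j)$, $j=1,2$, are linearly independent. For small $s\in\R^2$ let
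\[
U=\{r\theta:\ 0\le r<1+\eta(\theta)\},\qquad \eta=w^2h(y)+s_1Y_1+s_2Y_2 ,
\]
where $h(y)$ is extended by zero to the southern hemisphere. The domain $U$ lies below the hyperplane $x_d=1+w^2h(0)$. Its boundary meets this hyperplane exactly along the disk $\Sigma$ given by $|y|\le a$.

Let $\Omega$ be the interior of the union of $\overline U$ and its mirror image. It is a connected Lipschitz domain. We let $w\to0$ in one of two regimes:
\[
\text{(A)}\quad \beta>0\text{ is fixed};\qquad\qquad \text{(B)}\quad\beta=w^3 .
\]
In both, put $T=\beta w^n$ and $M=\int_Bg(|x|)^2dx$.

\begin{proposition}\label{lower}
In both regimes one can choose $s$ so that $|\Omega|=2\omega_d$ and
\[
M\bigl(\lambda_2(\Omega,\beta)-\mu\bigr)\ge T\omega_na^n-w^{n+3}[h]^2-o(T).
\]
\end{proposition}

We first record that deformations of the ball split the eigenvalue $\mu$ at first order.

\begin{lemma}\label{Kpos}
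The number $K=1+\mu+\beta^2+(d-1)\beta$ is positive for all $\beta\ge0$.
\end{lemma}

\begin{proof}
We may assume $\mu<0$. Then $\xi=rg'/g>0$, because the power series of $g$ has nonnegative coefficients. Let $Z=\xi^2+(d-1)\xi+1+\mu r^2$, so that $Z(0)=d+1$ and $Z(1)=K$. Equation \eqref{ode} reads $r\xi'=\xi+d-Z$. At a zero of $Z$ this gives $rZ'=(d+1)\xi+d(d-1)-2>0$. Hence $Z$ has no first zero.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Consider on $H^1(U)$ the form
\[
q(f)=\int_U\bigl(|\nabla f|^2-\mu f^2\bigr)-\beta\int_{\partial U\setminus\Sigma}f^2,
\]
with eigenvalues $\tau_0\le\tau_1\le\cdots$. We cut $\Omega$ along $\Sigma$ with the Neumann condition, as is done for overlapping disks in \cite{GP}. This can only lower the eigenvalues and produces two copies of $U$. Hence
\begin{equation}\label{cut}
\lambda_2(\Omega,\beta)-\mu\ge\tau_1 .
\end{equation}

\emph{Step 1: choice of $s$.} In this proof, extend $g$ past $r=1$ as a solution of \eqref{ode}. At $r=1$,
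\[
|\nabla u_i|^2-\mu u_i^2-\beta\,\partial_r(r^{n}u_i^2)=1-K\theta_i^2 .
\]
Expanding in polar coordinates, we obtain
\[
q(u_i)=\int_{S^n}(1-K\theta_i^2)\,\eta+\beta\int_\Sigma u_i^2+O\bigl(\|\eta\|_{L^2}^2+\beta\|\nabla\eta\|_{L^2}^2\bigr).
\]
Define
\[
b_i=\int_{S^n}(1-K\theta_i^2)\,\eta+
\begin{cases}-w^{n+3}[h]^2/n,& i<d,\\ T\omega_na^n,& i=d.\end{cases}
\]
By axial symmetry $b_1=\dots=b_n$. By Lemma \ref{Kpos} and the choice of $Y_j$, the two equations $|U|=\omega_d$ and $b_1=b_d$ have uniformly invertible linearization in $s$. They therefore have a solution $s=O(w^{n+2}+T)$. The error term above is then $o(T)$, and $|U|=\omega_d$ gives $\int\eta=O(\|\eta\|_{L^2}^2)=o(T)$. Summing the $b_i$, we get
\begin{equation}\label{bi}
d\,b_i=T\omega_na^n-w^{n+3}[h]^2+o(T),\qquad i=1,\dots,d .
\end{equation}
Moreover,
\begin{equation}\label{qu}
q(u_i)=b_i+w^{n+3}[h]^2/n+o(T)\ \ (i<d),\qquad q(u_d)=b_d+o(T).
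\end{equation}

\emph{Step 2: spectral decomposition.} The map $r\theta\mapsto r(1+\eta)\theta$ from $B$ to $U$ has bi-Lipschitz constant tending to $1$. So the trace embedding $H^1(U)\to L^p(\partial U)$ is uniformly bounded for some $p>2$. Since $|\Sigma|\to0$, it follows that $\tau_j=\lambda_j(B,\beta)-\mu+o(1)$ for each $j$. Thus $\tau_1,\dots,\tau_d\to0$, while $\tau_0\le-c$ and $\tau_{d+1}\ge c$ for some $c>0$.

Write $u_i=u_i^-+u_i^0+u_i^+$ for the corresponding spectral decomposition. On the upper part, $q(f)\ge c'\|f\|_{H^1}^2$ with $c'>0$. By Green's formula, $q(u_i,f)=\int_{\partial U}\rho_if$, where
\[
\rho_i=-\nabla\eta\cdot\nabla\theta_i+\beta\mathbf 1_\Sigma u_i+O(|\eta|+|\nabla\eta|^2)
\]
and the gradients are spherical. We claim that
\begin{equation}\label{plus}
q(u_i^+)\le w^{n+3}[h]^2/n+o(T)\ \ (i<d),\qquad q(u_d^+)=o(T).
\end{equation}

In regime (A), $\rho_i$ is bounded on a set of area $O(w^n)$ and is $O(T)$ elsewhere. H\"older's inequality gives $|q(u_i,f)|\le o(T^{1/2})\|f\|_{H^1}$. Taking $f=u_i^+$ yields $q(u_i^+)=o(T)$.

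In regime (B), $\|\rho_d\|_{L^2}=o(T^{1/2})$, which settles the case $i=d$ in the same way. Let $i<d$. Then $\rho_i=-w\,\partial_ih(y)$ up to an error $o(T^{1/2})$ in $L^2$. Given $f$, put $\tilde f(y,t)=w^{-2}f\bigl((1+\eta-wt)\theta\bigr)$ for $t\ge0$. Then
\begin{equation}\label{blow}
q(u_i,f)=-T\int_{\R^n}\partial_ih(y)\,\tilde f(y,0)\,dy+o(T^{1/2})\|f\|_{H^1}.
\end{equation}
On each fixed bounded part of the half-space $\R^d_+$ we also have $T\int|\nabla\tilde f|^2\le(1+o(1))\int_U|\nabla f|^2$. Since $\int\partial_ih=0$, the trace and Poincar\'e inequalities give $|q(u_i,f)|\le CT^{1/2}\|f\|_{H^1}$. Hence $T^{-1/2}u_i^+$ is bounded in $H^1$.

Pull this function back to $B$ and consider any weak limit. For a fixed smooth function on $\overline B$, transported to $U$, the right side of \eqref{blow} is $o(T^{1/2})$. The limit therefore lies in the Neumann eigenspace of $\mu_0$. It is also orthogonal to that eigenspace, so it vanishes. Consequently $\|u_i^+\|_{L^2}^2=o(T)$ and $q(u_i^+)=\int_U|\nabla u_i^+|^2+o(T)$. Now write $q(u_i^+)=2q(u_i,u_i^+)-q(u_i^+)$ and pass to a local weak limit of the rescaled functions, modulo constants:
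\[
\limsup\frac{q(u_i^+)}{T}\le\sup_\phi\Bigl(-2\int_{\R^n}\phi\,\partial_ih-\int_{\R^d_+}|\nabla\phi|^2\Bigr)
=\|(-\Delta)^{-1/4}\partial_ih\|_{L^2}^2 .
\]
The right side equals $[h]^2/n$ because $h$ is radial. This proves \eqref{plus}.

\emph{Step 3: conclusion.} In all cases the functional $q(u_i,\cdot)$ tends to zero in norm, so $\|u_i^0\|_{L^2}^2=M/d+o(1)$. The functions $u_1^0,\dots,u_d^0$ have distinct parities under the reflections $x_j\mapsto-x_j$, $j<d$. They therefore span the middle spectral subspace, and each of them is an eigenfunction. By \eqref{qu} and \eqref{plus},
\[
q(u_i^0)\ge q(u_i)-q(u_i^+)\ge b_i-o(T).
\]
Together with \eqref{bi} and \eqref{cut}, this proves the proposition.\qed

\subsection{Proofs of Theorem \ref{thmA}, Corollary \ref{cor} and the lower bound}
In regime (A) we have $w^{n+3}=o(T)$, so Proposition \ref{lower} gives Theorem \ref{thmA}.

In regime (B) we have $T=w^{n+3}=\beta^{(d+2)/3}$. By Rellich's identity, $M$ tends to $d\,\omega_d(\mu_0-d+1)/(2\mu_0)$. Proposition \ref{lower} and Lemma \ref{jkr} now give the lower bound in \eqref{main}.

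For the corollary, write $\Omega$ as a disjoint union of nonempty open sets $\Omega_1$ and $\Omega_2$, with $|\Omega_1|=t^d\omega_d$ and $t\ge1$. By scaling, monotonicity in $\beta$ and \eqref{FL},
\[
\lambda_1(\Omega_1,\beta)=t^{-2}\lambda_1(t^{-1}\Omega_1,t\beta)\le t^{-2}\mu\le\mu .
\]
Since $\lambda_0(\Omega_2,\beta)<0\le\mu$, the set $\Omega$ has three eigenvalues not exceeding $\mu$.\qed

\section{Folded test maps with a corrector}\label{sec3}
From now on $\beta>0$ is smaller than a constant depending only on $d$, and $c,C$ denote positive constants depending only on $d$. We fix $\Omega$ with $|\Omega|=2\omega_d$ and $\lambda_2=\lambda_2(\Omega,\beta)\ge\mu>0$.

\subsection{The radial map}
Extend $g$ by $g(r)=1+\beta\min(r-1,1)$ for $r\ge1$. Put $u=g(r)\theta:\R^d\to\R^d$ and $P(r)=r^ng(r)^2$, so that $|P'|\le Cr^n$. Define the radial function
\[
k=|\nabla u|^2-\mu g^2-\beta r^{-n}P'-\text{const},
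\]
with the constant chosen so that $k(1)=0$.

\begin{lemma}\label{ksign}
We have $k(r)\operatorname{sign}(1-r)\ge c\min(|1-r|,1)$.
\end{lemma}

\begin{proof}
For $\beta=0$, equation \eqref{ode} gives
\[
k'=-\frac{2n}{r}\Bigl(g'-\frac gr\Bigr)^2-4\mu_0gg'<0\quad\text{on }(0,1],
\]
and $k=n(r^{-2}-1)$ for $r\ge1$. As $\beta\to0$, the function $k$ converges to this one uniformly on $[0,\infty)$, and in $C^1$ on each of $[0,1]$ and $[1,2)$.
\end{proof}

\subsection{Folds and correctors}
Choose $L$ with $\overline\Omega\subset\{|x|<L\}$. For $p\in\overline B\setminus\{0\}$, let $F_p$ be the fold of $\R^d$ onto the half-space $\{x\cdot p/|p|\le L(1-|p|)\}$. It is the identity on this half-space and the reflection in its boundary elsewhere. For small $p$ it is the identity on $\overline\Omega$, and we set $F_0=\mathrm{id}$. For $z\in B$ put
\[
\Phi=\Phi_{z,p}=F_p+\frac{z}{1-|z|}.
\]
Let $m(x)\in\{0,1,2\}$ be the number of preimages of $x$ in $\Omega$. Then $\int m=2\omega_d$.

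Let $\mathcal H$ be the space of fields $\varphi\in H^1_0(\{\frac12<|x|<2\};\R^d)$ with $\varphi\cdot x=0$. For such fields
\begin{equation}\label{div}
\nabla u:\nabla\varphi=r^{-2}g(r)\operatorname{div}_{S^n}\varphi(r,\cdot).
\end{equation}
Define
\begin{equation}\label{E}
E=-\min_{\varphi\in\mathcal H}\Bigl(2\int m\,\nabla u:\nabla\varphi+2\int|\nabla\varphi|^2\Bigr)\ge0 .
\end{equation}
We call the minimizer $\varphi=\varphi_{z,p}$ the \emph{corrector}. It depends linearly and continuously on $m\in L^2$, and this dependence commutes with orthogonal transformations. Our test maps are
\[
v=v_{z,p}=(u+\varphi)\circ\Phi\in H^1(\Omega;\R^d).
\]

\subsection{Orthogonality}
Let $R_p$ be the reflection in $p^\perp$. The next lemma is a form of \cite[Lemma 4.2]{KS}. We include a proof.

\begin{lemma}\label{top}
Let $\Psi:\overline B\times\overline B\to\R^d\times\R^d$ be continuous. Suppose that $\Psi(z,p)=(z,0)$ for $|z|=1$, and that $\Psi(R_pz,-p)=(R_p\times R_p)\Psi(z,p)$ for $|p|=1$. Then $\Psi$ has a zero.
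\end{lemma}

\begin{proof}
Identify $(z,p)$ with $(R_pz,-p)$ for $|p|=1$. This gives a compact $2d$-manifold with boundary $\{|z|=1\}$, and $\Psi$ is a section of a vector bundle of rank $2d$ over it. The section $(z,(1-|z|^2)p)$ has the same boundary values and a single zero, which is nondegenerate. So the relative Euler number is $1$ modulo $2$.
\end{proof}

Let $f_0\ge0$ and $f_1$ be orthogonal eigenfunctions for $\lambda_0$ and $\lambda_1$. Let $f\neq0$ be a linear combination of them with $\int_\Omega f=0$. The map $(z,p)\mapsto v_{z,p}\in L^2(\Omega;\R^d)$ is continuous, and it extends continuously to $|z|=1$ by the constant map $(1+\beta)z$. For $|p|=1$ we have $F_{-p}=R_pF_p$, and hence $v_{R_pz,-p}=R_pv_{z,p}$. Lemma \ref{top} therefore applies to
\[
\Psi=\left(\frac{\int_\Omega vf_0}{(1+\beta)\int_\Omega f_0},\ \int_\Omega vf\right).
\]
We fix a zero $(z,p)$. We may assume $p\ne0$, since all small $p$ give the same map on $\overline\Omega$.

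All components of $v$ are now orthogonal to $f_0$ and $f_1$. We apply the variational characterization of $\lambda_2$ to each of them and sum. Using $|u+\varphi|^2=g^2+|\varphi|^2$, $m\le2$ and \eqref{E}, we obtain
\begin{equation}\label{ray}
0\le(\lambda_2-\mu)\int_\Omega|v|^2\le\int m\bigl(|\nabla u|^2-\mu g^2\bigr)-\beta\int_{\partial\Omega}g(|\Phi|)^2-E .
\end{equation}
Also $\int_\Omega|v|^2\ge\int mg^2\ge c$, because $m\le2$ and $\int m=2\omega_d$.

\section{Estimate on the Rayleigh quotient}\label{sec4}

\subsection{Volume and boundary terms}
Put
\[
\chi=m-2\cdot\mathbf 1_B,\qquad W=\int|\chi||k|,\qquad
X=\int m\,r^{-n}P'-\int_{\partial\Omega}g(|\Phi|)^2 .
\]
The function $\chi$ has integral zero, and $\chi k\le0$ by Lemma \ref{ksign}. The eigenvalue equation gives $\int_B(|\nabla u|^2-\mu g^2-\beta r^{-n}P')=0$. So \eqref{ray} becomes
\begin{equation}\label{basic}
0\le c\,(\lambda_2-\mu)\le\beta X-W-E .
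\end{equation}
Since $X\le C$, we have $W\le C\beta$. After a rotation, the image of $\Phi$ is a half-space $\{x_d\le b\}$. As $m=0$ outside it and $W$ is small, $b\ge3/4$.

For $\theta\in S^n$ let $\ell(\theta)=b/\theta_d$ if $\theta_d>0$, and $\ell(\theta)=\infty$ otherwise. Write $W=\int_{S^n}W_\theta\,d\theta$, where $W_\theta=\int_0^\infty|\chi(r\theta)||k(r)|r^ndr$. With a constant $C_0$ to be fixed below, define the \emph{contact set}
\[
\mathcal C=\Bigl\{\theta:\ \ell(\theta)<\infty,\ \ \int_{1/2}^{\ell(\theta)}\bigl(2-m(r\theta)\bigr)\,dr<C_0\beta\Bigr\}.
\]
In these directions both halves of $\Omega$ reach the mirror almost without gaps.

\begin{lemma}\label{gain}
If $C_0=C_0(d)$ is large enough, then $\beta X\le\frac12W+C\beta|\mathcal C|$.
\end{lemma}

\begin{proof}
The preimage under $\Phi$ of the ray with direction $\theta$ consists of two branches, which meet on the mirror when $\ell=\ell(\theta)<\infty$. Call the points of $\partial\Omega$ on these branches \emph{crossings}. The map $\Phi/|\Phi|:\partial\Omega\to S^n$ has Jacobian at most $|\Phi|^{-n}$. The area formula therefore gives $X\le\int X_\theta\,d\theta$, where
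\[
X_\theta=\int_0^\ell m(r\theta)P'(r)\,dr-\sum_{\text{crossings }x}P(|\Phi(x)|).
\]
For almost every $\theta$, crossings can accumulate only at $r=0$. Each branch then meets $\Omega$ in a union of intervals, and we merge adjacent ones. An interval $(r_1,r_2)$ contributes $P(r_2)-P(r_1)$ to the integral, and each endpoint in $(0,\ell)$ is a crossing. If exactly one branch has an interval ending at $\ell$, the point on the mirror is also a crossing.

Hence $X_\theta\le0$ unless the two branches end with intervals $(t_1,\ell)$ and $(t_2,\ell)$. In that case put $t=\max(t_1,t_2)$. Then $m=2$ almost everywhere on $(t,\ell)$, and
\[
X_\theta\le2P(\ell)-2P(t_1)-2P(t_2)\le2\bigl(P(\ell)-P(t)\bigr)\le C_1\int_t^\ell r^ndr .
\]
By Lemma \ref{ksign} there is $C_2$ with $|k|\ge2C_1\beta$ for $r\ge1+C_2\beta$. Splitting the integral at that radius, we get
\begin{equation}\label{split}
\beta X_\theta\le\tfrac14W_\theta+C\beta\,(1+C_2\beta-t)_+ .
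\end{equation}
The last term is at most $C\beta$, which suffices for $\theta\in\mathcal C$.

Now let $\theta\notin\mathcal C$ and $t<1+C_2\beta$, and take $C_0\ge4C_2$. The measure $(2-m)\,dr$ has density at most $2$, and its mass on $(\frac12,t)$ is at least $C_0\beta$. So it has mass at least $C_0\beta/4$ on the interval $\frac12<r<\min(t,1)-C_0\beta/8$. By Lemma \ref{ksign},
\[
W_\theta\ge c\,C_0\beta\bigl((1-t)_++C_0\beta\bigr),
\]
with $c$ independent of $C_0$. For large $C_0$, the last term in \eqref{split} is therefore at most $W_\theta/4$. Integration over $\theta$ completes the proof.
\end{proof}

\subsection{Size of the contact set}
Let $e_d$ be the north pole, and put
\[
\mathcal C_R=\{\theta\in\mathcal C:\ R\le|\theta-e_d|<2R\}.
\]

\begin{lemma}\label{size}
If $R\ge\beta^{1/3}$, then $R^3|\mathcal C_R|\le C(W+E)$.
\end{lemma}

\begin{proof}
We may assume $R<\sqrt2$, since otherwise $\mathcal C_R$ is empty. Let $D$ be the cap $|\theta-e_d|<R/2$, so that $|\mathcal C_R|\le C|D|$. We have
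\[
\ell\le\ell_0:=\frac{b}{1-R^2/8}\ \text{ on }D,\qquad
\ell\ge\ell_1:=\frac{b}{1-R^2/2}\ \text{ on }\mathcal C_R,
\]
and $\ell_1-\ell_0\ge R^2/4$. Note that $\beta/R^2\le\beta^{1/3}$ is small.

If $\ell_0>1+R/16$, then for $\theta\in\mathcal C_R$ we have $m=2$ on $(1,1+R/16)$ outside a set of length $C_0\beta$. Hence $W_\theta\ge cR^2$ on $\mathcal C_R$. If $\ell_0<1-R/16$, then for $\theta\in D$ we have $m=0$ on $(\ell_0,1)$. Hence $W_\theta\ge cR^2$ on $D$. In both cases $R^2|\mathcal C_R|\le CW$, and we are done.

Suppose now that $|\ell_0-1|\le R/16$. Choose a cutoff $0\le\zeta(r)\le1$ that equals $1$ for $|r-1|\le R/8$, vanishes for $|r-1|\ge R/4$, and satisfies $|\zeta'|\le C/R$. Put $H(\theta)=\int_0^\infty m(r\theta)\zeta(r)\,dr$. Then
\[
H\le2\int_0^{\ell_0}\zeta\ \text{ on }D,\qquad
H\ge2\int_0^{\ell_1}\zeta-C_0\beta\ \text{ on }\mathcal C_R,\qquad
\int_{\ell_0}^{\ell_1}\zeta\ge\frac{R^2}{32}.
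\]
Consequently the function $\psi=\mathbf 1_{\mathcal C_R}-\frac{|\mathcal C_R|}{|D|}\mathbf 1_D$ on $S^n$ satisfies
\[
\int\psi=0,\qquad \int\psi^2\le C|\mathcal C_R|,\qquad \int\psi H\ge cR^2|\mathcal C_R| .
\]
Let $Y=\nabla\Delta_{S^n}^{-1}\psi$. Then $\operatorname{div}Y=\psi$ and $\|Y\|_{H^1}\le C\|\psi\|_{L^2}$. Since $\psi$ has mean zero and is supported in a cap of radius $O(R)$, Poincar\'e's inequality on that cap gives $\|Y\|_{L^2}\le CR\|\psi\|_{L^2}$.

We test \eqref{E} with the field $-\varepsilon\,r^{3-d}g(r)^{-1}\zeta(r)Y(\theta)$. By \eqref{div},
\[
E\ge2\varepsilon\int\psi H-C\varepsilon^2\bigl(R^{-1}\|Y\|_{L^2}^2+R\|Y\|_{H^1}^2\bigr)
\ge\bigl(c\,\varepsilon R^2-C\varepsilon^2R\bigr)|\mathcal C_R| .
\]
Taking for $\varepsilon$ a small multiple of $R$ gives $E\ge cR^3|\mathcal C_R|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The lower bound was proved in Section \ref{sec2}. Let $A\ge1$. We sum Lemma \ref{size} over $R=2^jA\beta^{1/3}$, $j\ge0$, and add the area of the remaining cap:
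\[
\beta|\mathcal C|\le CA^n\beta^{1+n/3}+CA^{-3}(W+E).
\]
Insert this into Lemma \ref{gain} and \eqref{basic}, and fix $A=A(d)$ large. Since $1+n/3=(d+2)/3$, we obtain
\[
c\,(\lambda_2-\mu)+\tfrac14W\le C\beta^{(d+2)/3}.
\]
This gives the upper bound in \eqref{main}.

Finally, Lemma \ref{ksign} gives $\int|\chi|\le C(\delta+W/\delta)$ for $0<\delta<1$. Taking $\delta=\beta^{(d+2)/6}$, we get $\int|\chi|\le C\beta^{(d+2)/6}$. The set $\Phi^{-1}(B)$ is the union of the unit balls centered at the two points of $\Phi^{-1}(0)$. Its symmetric difference with $\Omega$ has volume at most $\int|\chi|$.\qed

\end{document}
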